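\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofclaim}{\noindent{\em Proof of the claim.}}{\hfill$\diamond$\medskip}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\title{Complexity of the Maker-Breaker $H$-Game\\ for Graphs $H$ with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maker-Breaker $H$-game, two players alternately claim edges of an input graph, and Maker wins if she claims a copy of the fixed graph $H$. Deciding the winner was known to be \PSPACE-complete for some graphs $H$ designed for this purpose. We prove a general hardness theorem. If $H$ contains a cycle and its maximum $2$-density $m_2(H)$ is attained by a subgraph with at least five edges, then the $H$-game is \PSPACE-complete under randomized reductions. No connectivity or balance condition is imposed on $H$, and no edges are claimed in advance.

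The theorem covers every $H$ with $m_2(H)>2$, and every $H$ of finite girth at least~$5$. A graph with a cycle escapes it only if its maximum $2$-density is attained solely by triangles or solely by $4$-cycles. When $H$ is $2$-balanced, the reduction is deterministic. This settles the complexity of the game for all cycles of length at least~$5$ and all cliques of order at least~$4$. The proof uses the girth Ramsey theorem and hypergraph containers.
\end{abstract}

\section{Introduction}

A \emph{Maker-Breaker game} is given by a finite set, called the \emph{board}, and a family of subsets of it, called the \emph{winning sets}. Maker and Breaker take turns claiming one free element, and Maker starts. She wins if she ends up owning a whole winning set, and Breaker wins otherwise. We refer to~\cite{HKSS} for an introduction to these games.

In the \emph{$H$-game}, the board is the edge set of a graph $G$, and the winning sets are the copies of a fixed graph $H$. Its study goes back to Chv\'atal and Erd\H{o}s~\cite{CE}. On complete and random boards, the game is governed by the \emph{maximum $2$-density}
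\[
m_2(H)=\max\left\{\frac{|E(J)|-1}{|V(J)|-2} \;:\; J\subseteq H,\ |V(J)|\ge 3\right\}.
\]
Bednarska and \L uczak~\cite{BL} proved that the threshold bias on $K_n$ has order $n^{1/m_2(H)}$. Nenadov, Steger, and Stojakovi\'c~\cite{NSS} proved that the threshold probability on $G(n,p)$ has order $n^{-1/m_2(H)}$, provided $H$ contains a cycle and some minimal subgraph attaining $m_2(H)$ is not a triangle. The graph $H$ is \emph{$2$-balanced} if $H$ itself attains the maximum.

\subsection{Complexity of the $H$-game}

Schaefer~\cite{Sch} proved that deciding the winner of a Maker-Breaker game is \PSPACE-complete. The size of the winning sets needed for this was lowered to six by Rahman and Watson~\cite{RW}, to five by Koepke~\cite{Koe}, and to four by Galliot~\cite{Gal}. Games whose winning sets have size at most three are solvable in polynomial time~\cite{GGS}. In particular, so is the triangle game, for which faster algorithms are given in~\cite{BS}.

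Much less is known about hardness for a given graph $H$. Slany~\cite{Sla} studied Ramsey-type games in which the input includes edges that are already claimed. The closest earlier work is that of Duch\^ene, Gledel, Mc Inerney, Nisse, Oijid, Parreau, and Stojakovi\'c~\cite{DGM}. They proved that the $H$-game, started from an unclaimed graph, is \PSPACE-complete for a tree of order~$91$ and for a graph with $51$ vertices and $57$ edges. Both graphs were built to fit the reductions. They left open the case where $H$ is a cycle, and asked how small a hard graph can be. Galliot~\cite{Gal} later proved hardness for $4$-cycles in the variant where the players claim vertices. To our knowledge, no general criterion for the hardness of the $H$-game has appeared.

\subsection{Our contributions}

We prove that the $H$-game is \PSPACE-complete under randomized reductions whenever $H$ contains a cycle and $m_2(H)$ is attained by a subgraph with at least five edges (Theorem~\ref{thm:main}). The rest of $H$ is arbitrary: it may have pendent trees, cut vertices, several components, and many overlapping densest subgraphs. For example, the game is hard for \emph{every} graph that contains $K_4$ minus an edge. For $2$-balanced $H$, the reduction is deterministic (Corollary~\ref{cor:balanced}). This answers the question of~\cite{DGM} on cycles for all lengths except~$4$, and gives hard graphs with five edges, whereas graphs with three edges are easy.

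There are two difficulties. First, Maker must earn every edge she uses, so we need gadgets that hand her an edge while forcing Breaker's reply. Second, such gadgets contain many partial copies of $H$, and those of different gadgets may combine into unintended copies.

We deal with both by cutting $H$ into its maximal densest subgraphs, which we call \emph{cells}. In Section~\ref{sec:fuses}, we construct forcing gadgets that cannot contribute to a cell outside themselves. In Section~\ref{sec:rules}, we use them to prove that the game is hard for every family of possible cells with at least five edges, even when the vertices are ordered. In Section~\ref{sec:general}, an extremal choice produces such a family whose game decides whether Maker can complete $H$. We then scatter copies of the gadgets at random, densely enough for Maker's cells to assemble into $H$, but too sparsely to create new cells.

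Several ingredients have precedents. Gadgets extracted from critical graphs are modeled on the signal senders of Ramsey theory~\cite{BEL,BNR}. The function $\delta$ below is the predimension used in~\cite{SS,Hru}. Random sparsification was used in reductions by Feder and Vardi~\cite{FV}, and our use of containers follows the pattern of~\cite{NS}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and copies need not be induced. We write $v(G)=|V(G)|$ and $[n]=\{1,\dots,n\}$. An \emph{ordered} graph or hypergraph has a linear order on its vertices, and an \emph{ordered copy} respects this order.

All of Maker's goals are preserved when she receives more elements, so extra moves never hurt either player. We use the following without further mention.

\begin{lemma}[Folklore]
Second-player strategies on pairwise disjoint boards can be followed simultaneously. If Maker can reach a goal on a board as the first player, then, as the second player on two disjoint copies of it, she can reach the goal in one of them.
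\end{lemma}

A player \emph{pairs} two elements by claiming one as soon as the opponent claims the other. We need three results from the literature.

\begin{theorem}[Galliot~\cite{Gal}]\label{thm:galliot}
There is a constant $\Delta$ such that deciding whether Maker wins on a $4$-uniform hypergraph of maximum degree at most $\Delta$ is \PSPACE-complete.
\end{theorem}

A uniform hypergraph $F$ is \emph{linear} if any two of its edges share at most one vertex. A \emph{forest of copies} of $F$ is a set of copies that can be listed as $F_1,F_2,\dots$ so that, for each $j$, the set $V(F_j)\cap\bigcup_{i<j}V(F_i)$ either has at most one element, or is an edge both of $F_j$ and of an earlier copy. The next result is the ordered form of the girth Ramsey theorem; see also~\cite[Theorem~3.1]{RRS}.

\begin{theorem}[Reiher and R\"odl~\cite{RR}]\label{thm:RR}
For every ordered linear hypergraph $F$ and all $p,n\in\mathbb N$, there are an ordered linear hypergraph $R$ and a set $\cF$ of ordered copies of $F$ in $R$ such that:
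\begin{enumerate}
\item in every coloring of $E(R)$ with $p$ colors, some member of $\cF$ is monochromatic;
\item any at most $n$ members of $\cF$ belong to a common forest of copies contained in $\cF$.
\end{enumerate}
\end{theorem}

The container lemma originates in~\cite{BMS15,ST}, and we use the form stated in~\cite[Section~3]{BMS18}. Here, $\Delta_\ell$ is the largest number of edges containing a set of $\ell$ vertices.

\begin{theorem}[Container lemma]\label{thm:containers}
Let $\cA$ be a non-empty $k$-uniform hypergraph, and let $b,u\in\mathbb N$ satisfy
\[
\Delta_\ell(\cA)\le \left(\frac{b}{v(\cA)}\right)^{\ell-1}\frac{|E(\cA)|}{u}\qquad\text{for all }\ell\in[k].
\]
Then there are at most $(v(\cA)+1)^{kb}$ sets, each of size at most $v(\cA)-2^{-k(k+1)}u$, such that every independent set of $\cA$ lies in one of them.
\end{theorem}

\subsection{Tight graphs}

From now on, $H$ is a fixed graph containing a cycle. We assume that $H$ has no isolated vertices, since these can be supplied by adding isolated vertices to the board. Put
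\[
h=v(H),\qquad d=m_2(H)>1,\qquad c=2d-1,\qquad \delta(J)=d\cdot v(J)-|E(J)|.
\]
Note that $d<c<2d$, and that $\delta(J\cup J')+\delta(J\cap J')=\delta(J)+\delta(J')$.

A graph is \emph{$L$-sparse} if all its subgraphs $J$ with $2\le v(J)\le L$ satisfy $\delta(J)\ge c$. It is \emph{sparse} if this holds for every $L$. A graph $T$ is \emph{tight} if it is sparse, $2\le v(T)\le h$, and $\delta(T)=c$. A single edge is tight, and all other tight graphs are called \emph{non-trivial}. Thus, $H$ is sparse, and its non-trivial tight subgraphs are exactly the subgraphs attaining $m_2(H)$.

\begin{lemma}\label{lem:tight}
Tight graphs are connected, and the non-trivial ones have minimum degree at least~$2$. Tight subgraphs of an $h$-sparse graph are induced. If two tight subgraphs of a $2h$-sparse graph share at least two vertices, then their intersection is tight, and so is their union if it has at most $h$ vertices.
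\end{lemma}

\begin{proof}
A disconnected sparse graph has $\delta\ge2d>c$. If $w$ is a vertex of a non-trivial tight graph $T$, then $c\le\delta(T-w)=c-d+\deg(w)$, so $\deg(w)>1$. Adding an edge to a tight graph makes $\delta$ smaller than $c$. Lastly, the values of $\delta$ on the union and the intersection are both at least $c$, and their sum is $2c$.
\end{proof}

The \emph{cells} of a sparse graph with at most $h$ vertices are its maximal tight subgraphs. By Lemma~\ref{lem:tight}, they partition its edges and pairwise share at most one vertex.

\begin{lemma}\label{lem:light}
Every non-trivial tight graph $\tau$ has three distinct edges $x_1,x_2,y$ such that each non-trivial tight subgraph containing $x_1$ or $x_2$ contains all three.
\end{lemma}

\begin{proof}
We use induction on $v(\tau)$. Let $K$ be a maximal proper tight subgraph of $\tau$, and let $X=E(\tau)\setminus E(K)$. If a tight subgraph $T\not\subseteq K$ has at least two vertices in $K$, then $T\cup K=\tau$, and so $T$ contains $X$.

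Suppose first that every non-trivial tight subgraph has at least two vertices in $K$. Take a vertex $w\notin V(K)$ and two edges $x_1=wa$ and $x_2=wb$. Each non-trivial tight subgraph containing one of them contains $X$. If $|X|\ge3$, then let $y$ be a third edge of $X$. Otherwise, $w$ is the only vertex outside $K$, since all degrees are at least~$2$. The intersection of all tight subgraphs containing $a$ and $b$ is then a tight subgraph of $K$, and we let $y$ be one of its edges.

In the remaining case, let $J$ be maximal among the non-trivial tight subgraphs with at most one vertex in $K$. Take the edges $x_1,x_2,y$ given by induction for $J$, and let $T\subseteq\tau$ be a non-trivial tight subgraph containing $x_1$ or $x_2$. If $T$ has at least two vertices in $K$, then it contains $X\supseteq E(J)$. Otherwise, the tight graph $T\cup J$ contains no edge of $K$, so it has at most one vertex in $K$ by Lemma~\ref{lem:tight}. Hence, $T\subseteq J$ by maximality, and we are done by induction.
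\end{proof}

Our boards are unions of specified subgraphs, called \emph{pieces}. A \emph{tree of pieces} is a union $P_1\cup\dots\cup P_m$ in which each intersection $P_j\cap(P_1\cup\dots\cup P_{j-1})$ is tight or has at most one vertex.

\begin{lemma}\label{lem:glue}
Let $L\ge2h$, and let $G$ be a union of $(L+h)$-sparse pieces. Suppose that each connected subgraph with at most $L$ vertices lies in a tree of pieces. Then $G$ is $L$-sparse. Moreover, each non-trivial tight subgraph $T$ is a union of non-trivial tight graphs of the form $T\cap P$, with $P$ a piece, and any two of these are joined by a sequence of them in which consecutive members share an edge.
\end{lemma}

We call these graphs $T\cap P$ the \emph{parts} of $T$.

\begin{proof}
It suffices to treat connected subgraphs, so we may assume that $G$ is a tree of pieces. Write $G=G_1\cup P$, where $P$ is the last piece and the lemma holds for $G_1$, and let $G_0=G_1\cap P$. Let $J\subseteq G$ have between $2$ and $L$ vertices, and put $J_1=J\cap G_1$, $J_2=J\cap P$, and $J_0=J\cap G_0$.

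Since $G_0$ is induced in both $G_1$ and $P$, we are done unless $J$ has a vertex outside $G_1$ and a vertex outside $P$. If $v(J_0)=0$, then $\delta(J)\ge2d>c$. If $v(J_0)=1$, then $\delta(J)\ge2c-d>c$. Otherwise, $G_0$ is tight, and
\[
\delta(J)-\delta(J_1)=\delta(J_2)-\delta(J_0)=\delta(J_2\cup G_0)-\delta(G_0)\ge0 .
\]
Thus, $\delta(J)\ge\delta(J_1)\ge c$. If $J$ is tight, then so is $J_1$. Then $J_0=J_1\cap G_0$ is tight by Lemma~\ref{lem:tight}, and $J_2$ is tight by the display. The graphs $J_1$ and $J_2$ are non-trivial and share an edge, so we conclude by applying induction to $J_1$.
\end{proof}

\section{Forcing Gadgets}\label{sec:fuses}

A \emph{rule} is a non-empty set $\cU$ of non-trivial ordered tight graphs, taken up to order-preserving isomorphism. There are finitely many rules. In the \emph{$\cU$-game} on an ordered graph, Maker wins if she claims an ordered copy of a member of $\cU$.

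A \emph{fuse} for $\cU$ is a $3h$-sparse ordered graph $A$ with two distinguished edges $e$ and $f$ such that:
\begin{enumerate}
\item[(F1)] a non-trivial tight subgraph of $A$ contains $e$ if and only if it contains $f$;
\item[(F2)] Breaker wins the $\cU$-game on $A-e-f$;
\item[(F3)] Maker wins the $\cU$-game on $A$ if she is given $e$ and also plays first.
\end{enumerate}
We call $e$ the \emph{root} and $A-e-f$ the \emph{core} of the fuse. Claiming the root is a threat, but Breaker can parry it in a way that separates the fuse from everything attached at its root.

To find a fuse, we build a board on which Maker wins, adding three edges at a time, and stop at the first step where the outcome changes.

\begin{lemma}\label{lem:ladder}
For every ordered tight graph $\tau$ and every $L\ge2h$, there is an $L$-sparse ordered graph $B$ with spanning subgraphs $B_0\subset\dots\subset B_m=B$ such that:
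\begin{enumerate}
\item[(a)] Maker, playing second on $B$, can claim an ordered copy of $\tau$;
\item[(b)] $B_0$ has no non-trivial tight subgraph;
\item[(c)] each $B_i$ with $i\ge1$ arises from $B_{i-1}$ by adding three edges $e,f,f'$, and a non-trivial tight subgraph of $B_i$ contains $e$ if and only if it contains at least one of $f,f'$;
\item[(d)] every non-trivial tight subgraph of $B$ contains an ordered copy of a non-trivial tight subgraph of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|E(\tau)|$, for all $L$ at once. If $\tau$ is an edge, then let $B=B_0$ consist of two disjoint edges. Otherwise, let $x_1,x_2$ be as in Lemma~\ref{lem:light}.

\paragraph{The pieces.}
Glue two copies of $\tau$ along $x_1$, respecting the order. Call the common edge $e$, and call the two copies of $x_2$ in the result $f$ and $f'$. Let $Y$ be the disjoint union of two such graphs, ordered compatibly with its four copies of $\tau$. The six edges named $e$, $f$, or $f'$ are the \emph{new edges} of $Y$. By the \emph{cells of $Y$}, we mean the cells of its four copies of $\tau-x_1-x_2$. They partition the other edges of $Y$. No cell contains both ends of a new edge, since tight subgraphs are induced. Hence, any two cells share at most one vertex.

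By Lemmas~\ref{lem:light} and~\ref{lem:glue}, $Y$ is sparse, and each non-trivial tight subgraph $T$ of $Y$ has the following properties:
\begin{itemize}
\item for each triple $e,f,f'$, it contains $e$ if and only if it contains $f$ or $f'$;
\item it contains a non-trivial tight subgraph of one of the copies of $\tau$;
\item if it contains no new edge, then it lies in a cell of $Y$.
\end{itemize}

Apply induction, with $L+h$ in place of $L$, to each cell of $Y$. Let $W$ be the disjoint union of the resulting ordered boards. It has a chain of subgraphs satisfying (b) and (c), and it satisfies (d). Playing second on $W$, Maker can claim an ordered copy of every cell of $Y$.

\paragraph{The board.}
A \emph{choice} $\lambda$ assigns to each cell $C$ of $Y$ an ordered copy $\lambda(C)$ of $C$ in $W$. Given $\lambda$, build $Y_\lambda$ from $Y$ as follows. For each cell $C$, attach a fresh copy of $W$ by identifying $\lambda(C)$ with $C$. To each vertex of $Y$ lying in no cell, attach a fresh copy of $W$ at a single vertex. Each attachment respects the two orders, so $Y_\lambda$ has an order extending those of all its pieces. The vertex sets of the copies of $W$ are the edges of an ordered linear hypergraph $F_\lambda$ on $V(Y_\lambda)$. Let $F$ be the disjoint union of all the $F_\lambda$.

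Apply Theorem~\ref{thm:RR} to $F$, with one color for each choice and with $n=L^2$. Discard the vertices and edges of $R$ that lie in no member of $\cF$. Place an ordered copy of $W$ on each edge of $R$. In each member of $\cF$, add the new edges of every $Y_\lambda$, so that this member carries an ordered copy of every $Y_\lambda$. This defines $B$. Its pieces are these copies of $W$ and of $Y$.

A forest of copies of $F$ yields a tree of pieces. Indeed, go through its members in order, and through the graphs $Y_\lambda$ in each member. For each $Y_\lambda$, first list a copy of $W$ containing its overlap with the earlier members, unless that copy is already listed. Then list $Y$, and then its remaining copies of $W$. Each piece is attached along a cell or along at most one vertex. In particular, a new edge belongs to only one piece. A connected subgraph with at most $L$ vertices is covered by at most $L^2$ members of $\cF$. Thus, Lemma~\ref{lem:glue} applies, and $B$ is $L$-sparse.

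\paragraph{Maker's strategy.}
Maker plays second on each copy of $W$, and on the six new edges of each copy of $Y$. In the latter, she obtains $e$ and one of $f,f'$ in one of the two triples. At the end, color each edge of $R$ with a choice $\lambda$ such that Maker owns all the graphs $\lambda(C)$ in the corresponding copy of $W$. Some member of $\cF$ is monochromatic, say in color $\lambda$. In its copy of $Y_\lambda$, Maker owns all the cells of $Y$, and hence an ordered copy of $\tau$. This proves~(a).

\paragraph{The chain.}
Let $T$ be a non-trivial tight subgraph of $B$. Considering any one of its parts gives~(d). A new edge of $T$ lies in a part inside its own copy of $Y$, so every triple of new edges has the property in~(c). If $T$ has no new edge, then each of its parts lies in a copy of $W$. These copies are edge-disjoint, so $T$ lies in just one of them. We can therefore let $B_0$ be the union of the first graphs of the chains in all the copies of $W$, run through these chains one after another, and finally add the triples of new edges one at a time.
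\end{proof}

\begin{lemma}\label{lem:fuse}
For every rule $\cU$ and every $\tau\in\cU$, there is a fuse for $\cU$ that satisfies property~(d) of Lemma~\ref{lem:ladder}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ladder} with $L=3h$. Breaker wins the $\cU$-game on $B_0$, and Maker wins it on $B_m$. Let $i$ be the least index such that Maker wins on $B_i$, and let $e,f,f'$ be the edges added at step $i$. Put $A=B_i-f'$. Then (F1) follows from (c), and (F2) from the choice of $i$.

Suppose that (F3) fails. On $B_i$, Breaker pairs $e$ with $f'$. On $A-e$, he follows a strategy that wins on $A$ even if Maker is given $e$. By (c), no non-trivial tight subgraph of Maker's graph contains $f'$. Hence, Breaker wins on $B_i$, a contradiction.
\end{proof}

Let $G$ be a $3h$-sparse ordered graph, and let $M\subseteq E(G)$. We write $G^M$ for the graph obtained by attaching a fresh fuse to each edge of $M$, identifying that edge with the root in an order-preserving way. We allow any order on $G^M$ that extends the orders of $G$ and of the fuses.

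\begin{lemma}\label{lem:attach}
The graph $G^M$ is $2h$-sparse, and the following hold.
\begin{enumerate}
\item[(a)] Playing first, Maker can either win the $\cU$-game, or claim all of $M$ and have the next move while Breaker has no edge of $G$.
\item[(b)] If Breaker pairs $e$ with $f$ in every fuse, then each non-trivial tight subgraph of Maker's graph lies in $G$ or in a single core.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G^M$ is a tree whose pieces are $G$ and the fuses, so Lemma~\ref{lem:glue} applies. For (a), Maker claims the edges of $M$ one at a time. By (F3), Breaker must answer each of them in its own fuse. For (b), by (F1), a part that lies in a fuse contains neither $e$ nor $f$, so it shares no edge with any other part.
\end{proof}

\section{Hardness Results}\label{sec:hard}

Throughout this section, $\cG$ is a $4$-uniform hypergraph of maximum degree at most $\Delta$, as in Theorem~\ref{thm:galliot}. We may assume that it has no isolated vertices. The $H$-game is in \PSPACE\ since it lasts at most $|E(G)|$ moves, so we only need to prove hardness.

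\subsection{Families of tight graphs}\label{sec:rules}

\begin{theorem}\label{thm:rules}
Let $\cU$ be a rule whose members all have at least five edges. There is a constant $s$ for which the following holds. From $\cG$, one can construct in polynomial time a $2h$-sparse graph $G$ and a coloring $V(G)\to[s]$ that is injective on every tight subgraph, such that, with the vertices ordered by color, Maker wins the $\cU$-game on $G$ if and only if she wins on $\cG$.
\end{theorem}

It does not matter how ties in the order are broken. To prove the theorem, we first stretch $\cG$, so that its winning sets can be represented by overlapping copies of one graph.

A \emph{wire} from $a_0$ to $a_\ell$, where $\ell\ge1$, consists of the winning sets $\{a_{j-1},a_j,f_j\}$ for $j\in[\ell]$. Construct a hypergraph $\cG'$ as follows. Keep the vertices of $\cG$, and replace each winning set $E$ of $\cG$ by two \emph{checks}. A check of $E$ consists of:
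\begin{itemize}
\item a winning set $\{z\}\cup\{t_v: v\in E\}$ of five fresh elements, called its \emph{check set};
\item for each $v\in E$, a wire from $v$ to $t_v$ whose other elements are fresh.
\end{itemize}

\begin{lemma}\label{lem:wires}
Whatever the lengths of the wires, Maker wins on $\cG'$ if and only if she wins on~$\cG$.
\end{lemma}

\begin{proof}
Suppose that Maker wins on $\cG$. She follows her strategy in an imagined game on $\cG$. A move of Breaker on a vertex of $\cG$ is read as that move. A move on a fresh element of a check of $E$ is read as a move on a vertex of $E$ that is still free in the imagined game. If such a reading is impossible, then the move is read as a pass.

Eventually, Maker owns a winning set $E$ of $\cG$. Up to then, Breaker has not played in the checks of $E$, since such a move would have blocked $E$ in the imagined game. After his next move, one of the two checks is still untouched. Maker runs through its four wires in turn, claiming $a_1,a_2,\dots$ and forcing the replies $f_1,f_2,\dots$. Her last move on the last wire threatens both $f_\ell$ and $z$, so she wins.

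Now suppose that Breaker wins on $\cG$. The \emph{star} of a vertex $v$ of $\cG$ is the union of the wires starting at $v$. The stars are pairwise disjoint, and the incidence graph of each is a tree. Breaker also keeps an imagined game. When Maker claims an element $x$ in the star of a vertex $v$ that is free in this game, he reads it as the move $v$. From then on, in each winning set of that star, he pairs the two elements farthest from $x$.

He then claims the reply $u$ prescribed by his strategy, if there is one. Maker has not yet played in the star of $u$. In each wire from $u$, the first set is now blocked, and Breaker pairs $a_{j-1}$ with $f_j$ for $j\ge2$. He also pairs the end $t_u$ with the element $z$ of its check set, provided that $z$ is free and not yet paired. All these pairs are disjoint, and they prevent Maker from completing any set of a wire.

Lastly, suppose that Maker claims an unpaired element $z$ in a check of $E$. Then no vertex of $E$ is Breaker's in the imagined game. They are not all Maker's, so some $v\in E$ is free, and Maker has not played in its star. Breaker claims $t_v$, unless he already owns it. Thus, Maker completes no check set either.
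\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
Let $\tau\in\cU$ have the fewest edges, and identify its vertices, in order, with $1,\dots,v(\tau)$. Let $x_1,x_2,y$ be as in Lemma~\ref{lem:light}. Since $\tau$ has minimum degree at least~$2$ and at least five edges, it has two vertex-disjoint edges $g$ and $g'$. Fix four distinct edges $g_1,\dots,g_4$ of $\tau$ other than $g$.

\paragraph{The skeleton.}
We represent each element of $\cG'$ by an edge, and each winning set by a copy of $\tau$. Every vertex receives a rational \emph{height}, which is increasing on each copy of $\tau$. Edges are only identified when their ends have the same heights. A copy is \emph{standard} if its vertex $i$ has height $i$. For distinct edges $a,a'$ of $\tau$, we use two building blocks.
\begin{itemize}
\item An \emph{$(a,a')$-step} is a standard copy with entry $a$ and exit $a'$. It represents one set of a wire, with some third edge playing the role of $f_j$.
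\item An \emph{$a$-link} consists of two copies glued along $x_2$. Both take their heights from a fixed increasing map $V(\tau)\to\mathbb Q$ that sends the ends of $x_1$ to the ends of $a$. The entry and the exit are the two copies of $x_1$. A link represents two consecutive sets of a wire, each of the form $\{x_1,x_2,y\}$, with $y$ playing the role of $f_j$.
\end{itemize}
Represent each vertex of $\cG$ by an edge whose heights are the ends of $g$. Represent each check set by a standard copy, in which $g$ is $z$ and $g_1,\dots,g_4$ are the elements $t_v$. To build a wire ending at $g_i$, repeat the sequence
\[
g\text{-link},\quad (g,g')\text{-step},\quad g'\text{-link},\quad (g',g)\text{-step}
\]
$4h$ times, and finish with a $g$-link, a $(g,g_i)$-step, and a $g_i$-link. Each exit is identified with the next entry. Call the resulting graph $\Sigma$, and regard the copies of $\tau$ as its pieces. By construction:
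\begin{quote}
$(*)$ If two pieces share an edge, then, in at least one of them, this edge is the edge $x_1$ or $x_2$ of a copy belonging to a link.
\end{quote}

Since $g$ and $g'$ are vertex-disjoint, a path running through a whole wire has at least $4h$ vertices. Consider a connected subgraph of $\Sigma$ with at most $3h$ vertices. If it meets the copy representing a check set, then it lies in the union of this copy and its four wires. Otherwise, it lies in the union of the wires starting at one vertex of $\cG$. Both unions are trees of pieces. Hence, Lemma~\ref{lem:glue} applies, and $\Sigma$ is $3h$-sparse.

\paragraph{The board and its coloring.}
Let $M$ be the set of edges of $\Sigma$ that represent no element of $\cG'$, and let $G=\Sigma^M$. Extend the heights to each fuse by an increasing map that depends only on the heights of its root. The number of distinct heights is bounded independently of $\cG$. So is the maximum degree of $G$, since each vertex lies in boundedly many copies of $\tau$.

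We can therefore greedily assign boundedly many labels so that distinct vertices at distance at most $h$ have distinct labels. Color each vertex by the pair consisting of its height and its label, and order these pairs lexicographically. This coloring is injective on tight subgraphs, and increasing on each piece of $\Sigma$ and on each fuse.

\paragraph{The outcome.}
If Maker wins on $\cG$, then she first claims $M$ using Lemma~\ref{lem:attach}(a). She then claims a winning set of $\cG'$ using Lemma~\ref{lem:wires}, which completes an ordered copy of $\tau$.

If Breaker wins on $\cG$, then he follows a winning strategy on $\cG'$, pairs $e$ with $f$ in every fuse, and follows a winning strategy on every core. Suppose that Maker claims an ordered copy $T$ of a member of $\cU$. By Lemma~\ref{lem:attach}(b), $T\subseteq\Sigma$. If $T$ lies in a single piece, then it is the whole piece, by the choice of $\tau$. Otherwise, two parts of $T$ in different pieces share an edge. By $(*)$ and Lemma~\ref{lem:light}, one of them contains the edges $x_1,x_2,y$ of a copy in a link. In both cases, Maker owns a winning set of $\cG'$, a contradiction.
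\end{proof}

\begin{corollary}\label{cor:balanced}
If $H$ is $2$-balanced, contains a cycle, and has at least five edges, then the $H$-game is \PSPACE-complete under deterministic polynomial-time many-one reductions. This includes $C_\ell$ for $\ell\ge5$, $K_\ell$ for $\ell\ge4$, $K_{a,b}$ for $a\ge2$ and $b\ge3$, and $K_4$ minus an edge.
\end{corollary}

\begin{proof}
The graph $H$ is tight. Apply Theorem~\ref{thm:rules} to the rule consisting of all orderings of $H$.
\end{proof}

\subsection{General graphs}\label{sec:general}

We now turn to the main result.

\begin{theorem}\label{thm:main}
Let $H$ be a graph that contains a cycle and in which $m_2(H)$ is attained by a subgraph with at least five edges. Then the $H$-game is \PSPACE-complete under randomized reductions. More precisely, there is a randomized polynomial-time algorithm that maps $\cG$ to a graph $G$ such that:
\begin{itemize}
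\item if Breaker wins on $\cG$, then he always wins the $H$-game on $G$;
\item if Maker wins on $\cG$, then she wins the $H$-game on $G$ with probability at least $2/3$.
\end{itemize}
\end{theorem}

The only non-trivial tight graphs with at most four edges are the triangle, when $d=2$, and the $4$-cycle, when $d=3/2$. This gives the following.

\begin{corollary}
The conclusion of Theorem~\ref{thm:main} holds in each of these cases:
\begin{enumerate}
\item $H$ contains a cycle and $m_2(H)\notin\{3/2,2\}$;
\item $H$ contains a cycle and has girth at least~$5$;
\item $H$ has a subgraph with $t\ge4$ vertices and at least $2t-3$ edges.
\end{enumerate}
In these cases, the $H$-game is not in {\sf BPP} unless ${\sf BPP}=\PSPACE$.
\end{corollary}

To prove Theorem~\ref{thm:main}, we record where Maker's cells lie by using $r$ vertex colors, for a constant $r$.
\begin{itemize}
\item A \emph{type} is a tight graph whose vertex set is contained in $[r]$. An \emph{ideal} is a set of types closed under taking tight subgraphs.
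\item An ideal $\cD$ \emph{admits $H$} if some map $V(H)\to[r]$ sends every cell of $H$ isomorphically onto a member of $\cD$.
\item A \emph{colored board} is an $h$-sparse graph with a map from its vertices to $[r]$ that is injective on every tight subgraph. The \emph{type} of a tight subgraph is its image.
\item We write $\cW(\cD)$ for the class of colored boards on which Breaker, playing second, can ensure that all tight subgraphs of Maker's graph have their types in $\cD$.
\end{itemize}

The next lemma provides fixed boards $W_1,\dots,W_q$ that bring Maker close enough to $H$ for one more board $W_0$ to be decisive.

\begin{lemma}\label{lem:critical}
Let $H$ be as in Theorem~\ref{thm:main}. There are an integer $r$, an ideal $\cD$ that does not admit $H$, sets of types $\cT_0,\dots,\cT_q$, colored boards $W_1,\dots,W_q$, and a polynomial-time map sending $\cG$ to a colored board $W_0$, such that:
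\begin{enumerate}
\item[(a)] if Breaker wins on $\cG$, then $W_0,\dots,W_q\in\cW(\cD)$;
\item[(b)] if Maker wins on $\cG$, then, playing second on any $W_j$ with $0\le j\le q$, she can claim a tight subgraph whose type is in $\cT_j$;
\item[(c)] every ideal that meets each of $\cT_0,\dots,\cT_q$ admits $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each rule, fix a member with the fewest edges, and the fuse that Lemma~\ref{lem:fuse} gives for this member. Let $a$ bound the numbers of vertices of these fuses, and let $s\ge h$ bound the constants in Theorem~\ref{thm:rules}. By Ramsey's theorem, we can choose $r$ so that, for every ideal, there is a set $S\subseteq[r]$ of size $s+(s+1)ah^2$ on which membership of a type in the ideal depends only on its ordered isomorphism class.

\paragraph{The choice of $\cD$.}
Let $\cD_0$ be the ideal of all types with at most four edges. It does not admit $H$, because some cell of $H$ has at least five edges. Among the finitely many ideals $\cD$ that do not admit $H$ and satisfy $\cW(\cD)\supseteq\cW(\cD_0)$, choose one for which $\cW(\cD)$ is maximal under inclusion. Boards with one edge belong to $\cW(\cD_0)$. Hence, every ideal $\cD'$ with $\cW(\cD')\supseteq\cW(\cD_0)$ contains all the types with one edge.

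Take a set $S$ as above for $\cD$. Let $\cU$ be the set of ordered tight graphs whose ordered copies on $S$ are not in $\cD$. It contains no single edge, and it is non-empty because $\cD$ does not admit $H$. Thus, $\cU$ is a rule. Choose $S_0\subseteq S$ of size $s$ so that $ah^2$ elements of $S$ lie in each of the $s+1$ gaps that it leaves.

For a type $\sigma$ on $S_0$, let $W_\sigma=\sigma^{E(\sigma)}$, where the fuses are those for $\cU$. Color the added vertices with distinct elements of $S\setminus S_0$, increasingly on each fuse. By (F2) and the choice of $S$, all the cores of $W_\sigma$ belong to $\cW(\cD)$. Lemma~\ref{lem:attach} gives two facts.
\begin{enumerate}
\item[(i)] If $\sigma\notin\cD$, then $W_\sigma\notin\cW(\cD)$.
\item[(ii)] If an ideal $\cD'$ contains $\sigma$ and all the types with one edge, and the cores of $W_\sigma$ belong to $\cW(\cD')$, then $W_\sigma\in\cW(\cD')$.
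\end{enumerate}

\begin{claim}
Every member of $\cU$ has at least five edges.
\end{claim}

\begin{proofclaim}
Otherwise, the member $\tau$ fixed for $\cU$ is a triangle or a $4$-cycle, so it is its own only non-trivial tight subgraph. By property~(d), every non-trivial tight subgraph of the fuse contains an ordered copy of $\tau$. A winning strategy for Breaker on a core therefore prevents all non-trivial tight subgraphs, and the cores belong to $\cW(\cD_0)$. Let $\sigma$ be an ordered copy of $\tau$ on $S_0$. By (i) and (ii), $W_\sigma\in\cW(\cD_0)\setminus\cW(\cD)$, a contradiction.
\end{proofclaim}

\paragraph{The boards.}
Apply Theorem~\ref{thm:rules} to $\cU$ and $\cG$, and map the colors increasingly into $S_0$. Let $W_0$ consist of two disjoint copies of the resulting board. Let $\cT_0$ be the set of types on $S_0$ that are not in $\cD$.

Let $\cD_1,\dots,\cD_q$ be all the ideals with $\cW(\cD)\not\subseteq\cW(\cD_j)$. For $j\in[q]$, let $W_j$ consist of two disjoint copies of a board in $\cW(\cD)\setminus\cW(\cD_j)$, and let $\cT_j$ be the set of types outside $\cD_j$. Then (a) and (b) hold.

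For (c), let $\cD'$ be an ideal that meets each of $\cT_0,\dots,\cT_q$. It is none of $\cD_1,\dots,\cD_q$, so $\cW(\cD')\supseteq\cW(\cD)$. Take $\sigma\in\cD'\cap\cT_0$. By (i) and (ii), $W_\sigma\in\cW(\cD')\setminus\cW(\cD)$. The maximality of $\cW(\cD)$ now implies that $\cD'$ admits $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_1,\dots,K_k$ be the cells of $H$. By Corollary~\ref{cor:balanced}, we may assume that $k\ge2$. For a non-empty set $I\subseteq[k]$, define its \emph{overlap} by
\[
\theta(I)=\sum_{i\in I}v(K_i)-v\Big(\bigcup_{i\in I}K_i\Big),
\]
and put $\theta=\theta([k])$. A union of two or more cells is not tight, so $|I|\,c-d\,\theta(I)>c$ whenever $|I|\ge2$. Hence, there is a rational $\beta$ with $1\le\beta<c/d$ such that
\begin{equation}\label{eq:beta}
\theta(I)\le\beta(|I|-1)\qquad\text{for every non-empty } I\subseteq[k].
\end{equation}
Put $\varepsilon=(c/d-\beta)/2$, and note that $0<\varepsilon<1$.

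Take the objects given by Lemma~\ref{lem:critical}. All of them except $W_0$ depend only on $H$, and are built into the algorithm. Let $N$ be the largest number of vertices of $W_0,\dots,W_q$, increased if necessary to exceed a suitable constant. Let $n$ be a power of two with $N^C\le n<2N^C$, where $C$ is a large constant chosen last. All implicit constants below depend only on $H$, and not on $C$.

\paragraph{The construction.}
The vertex set of $G$ is $[r]\times[n]$, and the color of a vertex is its first coordinate. A \emph{placement} is a pair $(j,\omega)$ with $0\le j\le q$ and $\omega\in[n]^N$. It sends the $i^{th}$ vertex of $W_j$, of color $\chi$, to $(\chi,\omega_i)$. For each $j$, sample $m=\lceil n^{\beta+\varepsilon}\rceil$ placements of $W_j$ independently and uniformly.

First, delete the samples that are not injective. Next, say that $t$ of the remaining samples, with vertex sets $V_1,\dots,V_t$ and $2\le t\le h^2$, form a \emph{conflict} if some set $Z\subseteq V_1\cup\dots\cup V_t$ of at most $h$ vertices satisfies
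\begin{equation}\label{eq:conflict}
\sum_{i=1}^t|Z\cap V_i|-|Z|\ \ge\ (t-1)\,c/d .
\end{equation}
Delete all samples that belong to a conflict, and let $G$ be the union of the images of the surviving samples. This takes polynomial time. Since $c/d<2$, two surviving images share at most one vertex. In particular, they are edge-disjoint.

The left side of~\eqref{eq:conflict} counts independent coincidences between coordinates of the samples, each of probability $1/n$. For $t$ given samples, there are $N^{O(1)}$ possible patterns of coincidences. Thus, the expected number of deleted samples is at most
\begin{equation}\label{eq:deleted}
N^{O(1)}\Big(\frac mn+\sum_{t=2}^{h^2}m^t\,n^{-(t-1)c/d}\Big)\le N^{O(1)}\,m\,n^{-\varepsilon}.
\end{equation}

\paragraph{Case 1. Breaker wins on $\cG$.}
By Lemma~\ref{lem:critical}(a), Breaker can ensure that, inside each surviving image, all of Maker's tight subgraphs have their types in $\cD$. Suppose that Maker claims a copy of $H$, and let $T$ be one of its cells. Split the edges of $T$ according to the images that contain them. This gives graphs $T_1,\dots,T_t$ without isolated vertices, where $t\le h^2$. Each $W_j$ is $h$-sparse, so
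\[
c=\delta(T)\ \ge\ tc-d\Big(\sum_{i=1}^t v(T_i)-v(T)\Big).
\]
If $t\ge2$, then $Z=V(T)$ witnesses a conflict, which is impossible. Hence, every cell lies in a single image and has its type in $\cD$. The colors then show that $\cD$ admits $H$, a contradiction. Thus, Breaker wins on $G$.

\paragraph{Case 2. Maker wins on $\cG$.}
A \emph{located graph} is a tight graph on vertices of $[r]\times[n]$ with distinct colors. It has a type. An \emph{item} is a triple $(j,\omega,Q)$, where $(j,\omega)$ is any placement and $Q$ is a tight subgraph of $W_j$. The image of $Q$ under this placement is a located graph, which we call the \emph{image} of the item. There are $M=N^{O(1)}$ pairs $(j,Q)$, and hence $Mn^N$ items.

Let $\cA$ be the $k$-uniform hypergraph on the items in which $k$ items form an edge if their images are the $k$ cells of a copy of $H$. A set $U$ of items \emph{covers} a placement $(j,\omega)$ if there is a tight subgraph $Q\subseteq W_j$, with type in $\cT_j$, such that $(j,\omega,Q')\in U$ for every tight $Q'\subseteq Q$.

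\begin{claim}\label{clm:saturation}
There are $\gamma,\eta\ge N^{-O(1)}$, independent of $n$, with the following property. If, for every $j$, a set $U$ covers all but at most $\gamma n^N$ placements of $W_j$, then $U$ spans at least $\eta\, n^{Nk-\theta}$ edges of $\cA$.
\end{claim}

\begin{proofclaim}
Call a located graph $T$ \emph{frequent} if it is the image of at least $\gamma n^{N-v(T)}$ items of $U$. Call it \emph{popular} if all its tight subgraphs are frequent. There are $O(n^i)$ located graphs with $i$ vertices, so only $O(\gamma n^N)$ items of $U$ have an image that is not frequent. Call a placement of $W_j$ \emph{good} if it sends some tight subgraph with type in $\cT_j$ to a popular graph. For each $j$, a random placement of $W_j$ is then good with probability $1-O(\gamma)$.

We will choose $\gamma$ small enough for this probability to be at least $1/2$. Applying this to $j=0$, we find a type $\sigma\in\cT_0$ such that a proportion at least $1/(2M)$ of the located graphs of type $\sigma$ are popular.

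Let $t$ be a large constant. Choose a random \emph{box} by drawing $t$ vertices of each color, independently and uniformly. By $v(\sigma)$ applications of Jensen's inequality, all located graphs of type $\sigma$ in the box are popular with probability at least $\rho=(2M)^{-t^h}$. For $j\ge1$, there are $O(1)$ ways of assigning the vertices of $W_j$ to distinct draws of the correct colors, and each of them places $W_j$ uniformly at random. Let $\gamma$ be a sufficiently small constant multiple of $\rho$. When $C$ is large, with probability at least $\rho/2$, the following all hold:
\begin{itemize}
\item the drawn vertices are distinct;
\item every located graph of type $\sigma$ in the box is popular;
\item for $j\ge1$, every injective placement of $W_j$ in the box is good.
\end{itemize}

Consider such a box. By the product Ramsey theorem and the choice of $t$, it has a sub-box, with $\max\{h,v(W_1),\dots,v(W_q)\}$ vertices of each color, in which popularity depends only on the type. The types that are popular there form an ideal that meets each of $\cT_0,\dots,\cT_q$. By Lemma~\ref{lem:critical}(c), this ideal admits $H$. Thus, the box contains a copy of $H$ all of whose cells are popular.

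A given copy of $H$ lies in the box with probability $O(n^{-h})$. Hence, there are $\Omega(\rho n^h)$ copies of $H$ with popular cells. Each of them gives at least
\[
\prod_{i=1}^k\gamma\, n^{N-v(K_i)}=\gamma^k n^{Nk-\theta-h}
\]
edges of $\cA$ inside $U$, and different copies give different edges. We can therefore take $\eta=\Omega(\rho\gamma^k)$.
\end{proofclaim}

\begin{claim}\label{clm:containers}
There is a family of at most $\exp(N^{O(1)}n^\beta\log n)$ sets of items, each spanning fewer than $\eta\, n^{Nk-\theta}$ edges, such that every independent set of $\cA$ lies in one of them.
\end{claim}

\begin{proofclaim}
We first bound the number of edges containing $\ell$ given items. There are $O(1)$ ways to identify their images with the cells $K_i$, $i\in I$, for some set $I$ of size $\ell$. Each remaining vertex of $H$ has $rn$ possible positions. Each remaining cell $K_i$ is then the image of at most $Mn^{N-v(K_i)}$ items. The total exponent of $n$ is $N(k-\ell)-\theta+\theta(I)$. By~\eqref{eq:beta}, for some constant $\kappa$,
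\[
\Delta_\ell(\cA)\le\kappa M^k\,n^{N(k-\ell)-\theta+\beta(\ell-1)} .
\]

Let $U$ span at least $\eta\,n^{Nk-\theta}$ edges, and put $b=\lceil Mn^\beta\rceil$ and $u=\lfloor\eta\, n^N/(\kappa M^k)\rfloor$. Since $b/|U|\ge n^{\beta-N}$, Theorem~\ref{thm:containers} applies to $\cA[U]$. It replaces $U$ by at most $(Mn^N+1)^{kb}$ subsets, each smaller by at least $n^N/N^{O(1)}$. Start from the set of all items, and repeat this on every set that spans too many edges. The process has depth $N^{O(1)}$, which gives the stated bound.
\end{proofclaim}

Let $U$ be a set of the family in Claim~\ref{clm:containers}. By Claim~\ref{clm:saturation}, there is an index $j$ such that $U$ fails to cover more than $\gamma n^N$ placements of $W_j$. By Chernoff's inequality, at least $\gamma m/2$ samples are not covered by $U$, except with probability $\exp(-\gamma m/8)$. Since $m\ge n^{\beta+\varepsilon}$, a union bound shows that, for large $C$, this holds for all sets of the family with probability at least $5/6$. By~\eqref{eq:deleted} and Markov's inequality, again for large $C$, fewer than $\gamma m/2$ samples are deleted with probability at least $5/6$. Hence, with probability at least $2/3$, no set of the family covers all the surviving samples.

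Assume that this is the case. Maker plays second on every surviving image, using the strategies of Lemma~\ref{lem:critical}(b). At the end of the game, let $U_0$ be the set of items $(j,\omega,Q)$ such that $(j,\omega)$ is a surviving sample and Maker owns the image of $Q$. Then $U_0$ covers all the surviving samples, so it lies in no set of the family. Therefore, $U_0$ is not independent in $\cA$, and Maker owns a copy of $H$.
\end{proof}

\section{Further Work}

Theorem~\ref{thm:main} does not give a complete dichotomy. It leaves out forests, graphs whose maximum $2$-density is attained only by triangles, and graphs in which it is attained only by $4$-cycles. The first two classes contain polynomial cases, namely their members with at most three edges. They also contain the two hard graphs of~\cite{DGM}, so the boundary runs inside each of them.

For the third class, our obstacle is the check sets of Lemma~\ref{lem:wires}, which have five elements. This is where the bound of five edges comes from, and we expect a construction with winning sets of size four to remove it.

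Randomness is used only to scatter the boards $W_0,\dots,W_q$. Can this be done explicitly? The sparsification of Feder and Vardi was derandomized by Kun~\cite{Kun}, but we do not know an explicit substitute for the container argument. Such a substitute would make Theorem~\ref{thm:main} hold under deterministic reductions for all the graphs it covers.

Lastly, the fuses of Section~\ref{sec:fuses} depend on the fact that extra moves never hurt. It would be interesting to know whether an equally general hardness theorem holds for the Maker-Maker or Avoider-Enforcer $H$-game.

\begin{thebibliography}{99}

\bibitem{BMS15} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{BMS18} J.~Balogh, R.~Morris, and W.~Samotij. The method of hypergraph containers. In \emph{Proc. ICM 2018}, vol.~IV, pages 3059--3092. arXiv:1801.04584.

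\bibitem{BL} M.~Bednarska and T.~\L uczak. Biased positional games for which random strategies are nearly optimal. \emph{Combinatorica}, 20:477--488, 2000.

\bibitem{BS} J.~C.~Brinkmann and A.~Srivastav. Faster algorithms for deciding the unbiased Maker-Breaker triangle game on general graphs. arXiv:2607.18569, 2026.

\bibitem{BEL} S.~A.~Burr, P.~Erd\H{o}s, and L.~Lov\'asz. On graphs of Ramsey type. \emph{Ars Combin.}, 1:167--190, 1976.

\bibitem{BNR} S.~A.~Burr, J.~Ne\v{s}et\v{r}il, and V.~R\"odl. On the use of senders in generalized Ramsey theory for graphs. \emph{Discrete Math.}, 54:1--13, 1985.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s. Biased positional games. \emph{Ann. Discrete Math.}, 2:221--229, 1978.

\bibitem{DGM} E.~Duch\^ene, V.~Gledel, F.~Mc Inerney, N.~Nisse, N.~Oijid, A.~Parreau, and M.~Stojakovi\'c. Complexity of Maker-Breaker games on edge sets of graphs. \emph{Discrete Appl. Math.}, 2025. arXiv:2302.10972.

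\bibitem{FV} T.~Feder and M.~Y.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.}, 28:57--104, 1998.

\bibitem{Gal} F.~Galliot. 4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete. arXiv:2509.13819, 2025.

\bibitem{GGS} F.~Galliot, S.~Gravier, and I.~Sivignon. Maker-Breaker is solved in polynomial time on hypergraphs of rank 3. arXiv:2209.12819, 2022.

\bibitem{HKSS} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c, and T.~Szab\'o. \emph{Positional Games}. Birkh\"auser, 2014.

\bibitem{Hru} E.~Hrushovski. A new strongly minimal set. \emph{Ann. Pure Appl. Logic}, 62:147--166, 1993.

\bibitem{Koe} F.~O.~Koepke. Solving Maker-Breaker games on 5-uniform hypergraphs is PSPACE-complete. arXiv:2502.20271, 2025.

\bibitem{Kun} G.~Kun. Constraints, MMSNP and expander relational structures. \emph{Combinatorica}, 33:335--347, 2013.

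\bibitem{NS} R.~Nenadov and A.~Steger. A short proof of the random Ramsey theorem. \emph{Combin. Probab. Comput.}, 25:130--144, 2016.

\bibitem{NSS} R.~Nenadov, A.~Steger, and M.~Stojakovi\'c. On the threshold for the Maker-Breaker $H$-game. \emph{Random Structures Algorithms}, 49:558--578, 2016.

\bibitem{RW} M.~L.~Rahman and T.~Watson. 6-uniform Maker-Breaker game is PSPACE-complete. \emph{Combinatorica}, 43:595--612, 2023.

\bibitem{RR} C.~Reiher and V.~R\"odl. The girth Ramsey theorem. arXiv:2308.15589, 2023.

\bibitem{RRS} C.~Reiher, V.~R\"odl, and M.~Schacht. Unavoidable subgraphs in Ramsey graphs. arXiv:2502.09830, 2025.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.

\bibitem{Sch} T.~J.~Schaefer. On the complexity of some two-person perfect-information games. \emph{J. Comput. System Sci.}, 16:185--225, 1978.

\bibitem{SS} S.~Shelah and J.~Spencer. Zero-one laws for sparse random graphs. \emph{J. Amer. Math. Soc.}, 1:97--115, 1988.

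\bibitem{Sla} W.~Slany. The complexity of graph Ramsey games. In \emph{Computers and Games (CG 2000)}, LNCS 2063, Springer.

\end{thebibliography}

\end{document}
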